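\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Ramified hermitian forms and an explicit formula for their spherical functions}
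\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any ramified separable quadratic extension $E/F$ of non-archimedean local fields, we give a closed formula of Macdonald type for Hironaka's spherical functions on the space of non-degenerate hermitian matrices of size $n$. Such a formula was known only for $n\le 2$. Ours holds for all $n$ and in every characteristic, including the wildly ramified case.

We then determine the image of the spherical Fourier transform. It follows that the compactly supported $\GL_n(\cO_E)$-invariant functions form a free Hecke module of rank $2^n$. We also obtain explicit Plancherel and inversion formulas and a parametrization of all spherical functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a non-archimedean local field with ring of integers $\cO$ and with $q$ elements in its residue field. Put $G=\GL_n(E)$ and $K=\GL_n(\cO)$. By Satake's theorem, the Hecke algebra $\cH$ of $(G,K)$ is a ring of symmetric Laurent polynomials. Macdonald \cite{Ma1} expressed its eigenfunctions on $K\backslash G/K$ as explicit sums over the symmetric group $S_n$ and deduced the spherical Plancherel formula.

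Suppose now that $E$ is a separable quadratic extension of a field $F$. Let $X$ be the space of non-degenerate hermitian matrices of size $n$, with the action $g\cdot x=gxg^*$. The $K$-orbits in $X$ are the isometry classes of hermitian lattices. In 1988 Hironaka \cite{H1} introduced spherical functions on $X$. They are generating series of local densities, and they occur as local factors of unitary periods of automorphic forms \cite{LO}. The basic problem is to compute them and to describe the $\cH$-module $\cS(K\backslash X)$ of compactly supported $K$-invariant functions. There are two cases:
\begin{itemize}
\item[(i)] $E/F$ is unramified.
\item[(ii)] $E/F$ is ramified.
\end{itemize}
Hironaka solved the problem in case (i) in \cite{H2}. In case (ii), for odd residue characteristic, she treated $n=2$ and proved functional equations for all $n$ \cite{H1}. Ozeri \cite{Oz} computed the functions for $n=2$ and wildly ramified $E/F$. The lack of a formula for $n\ge3$ is recorded in \cite[\S4]{H3}. In this article we solve the problem in case (ii), for all $n$ and with no assumption on $F$.

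Several related results are known. Sakellaridis \cite{Sa} proved a Macdonald formula for a large class of spherical varieties under split groups; ramified extensions lie outside that setting. Corato-Zanarella \cite{CZ} proved freeness of the Hecke module of symmetric matrices in odd residue characteristic. For $F$ of characteristic zero, Feigon, Lapid and Offen \cite{FLO} obtained functional equations of local unitary periods for every quadratic extension. Building on this, Beuzart-Plessis \cite{BP} decomposed $L^2(X)$ and computed the multiplicities of generic representations in $C^\infty(X)$. In characteristic zero, these results describe the spectrum and count the spherical functions attached to an irreducible principal series. They are formulated through functionals defined by transfer of orbital integrals. Our contribution is the value of the spherical functions on every lattice, and the exact image of the Fourier transform.

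\subsection*{Spherical functions}
From now on $E/F$ is ramified. Let $v$ be the normalized valuation of $F$, let $|\cdot|=q^{-v}$, and let $\N$ be the norm of $E/F$. Let $\eta$ be the quadratic character of $E/F$ and $f\ge1$ its conductor exponent. Thus $f=1$ exactly when $q$ is odd. Put
\[ \Xi:=F^\times/\N(\cO^\times),\qquad \cT:=\Hom(\Xi^n,\bC^\times). \]
The pair $(v,\eta)$ identifies $\Xi$ with $\bZ\times\{\pm1\}$. We describe $\mu=(\mu_1,\dots,\mu_n)\in\cT$ by coordinates $z_i\in\bC^\times$ and \emph{types} $\eps_i\in\{\pm1\}$: we have $\mu_i=z_i^{v}$ if $\eps_i=1$, and $\mu_i=\eta z_i^{v}$ if $\eps_i=-1$. The group $S_n$ permutes the $\mu_i$, so it moves coordinates and types together. For $a\in\Xi^n$ define a function on $\cT$ by
\begin{equation}\label{eq:bracket}
[a]:=\prod_{i=1}^n\mu_i(a_i)\,\eta(a_i)^i\,|a_i|^{-\rho_i},\qquad \rho_i:=\frac{n+1-2i}{2}.
\end{equation}
Let $d_i(x)$ be the upper left $i\times i$ minor of $x\in X$, and put $a_i(x):=(-1)^{i-1}d_i(x)/d_{i-1}(x)$. Up to a sign and a change of variables, Hironaka's functions are
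\[ \omega(x;\mu):=\int_K[a(k\cdot x)]\,dk . \]

\subsection*{The explicit formula}
For $a\in\Xi^n$ we call $g_i:=v(a_{i+1})-v(a_i)$ the \emph{gaps} of $a$. We call $a$ \emph{admissible} if for all $i$
\begin{equation}\label{eq:adm}
g_i\ge-f,\qquad g_i+g_{i+1}\ge0,\qquad \eta(a_ia_{i+1})=1\ \text{ whenever } g_i=-f .
\end{equation}
Choose representatives of the $a_i$ in $F^\times$ and define a block diagonal matrix $x(a)$ as follows. For each $i$ with $g_i<0$, put in the positions $i,i+1$ the block
\[ (-1)^{i-1}\begin{pmatrix}a_i&a_i\bar\xi\\ a_i\xi&a_i\N(\xi)-a_{i+1}\end{pmatrix},\qquad\text{where } \xi\in E,\quad \N(\xi)-\frac{a_{i+1}}{a_i}\in\cO_F . \]
In each remaining position $i$ put $(-1)^{i-1}a_i$. Next, set
\begin{equation}\label{eq:zeta}
c_{ij}:=\frac{1-q^{-1}z_i/z_j}{1-z_i/z_j},\qquad
\zeta_{ij}:=\begin{cases} z_j^{f}\,(1-q^{-1}z_i/z_j)&\text{if }\eps_i\ne\eps_j,\\ z_j^{-f}\,(1-z_i/z_j)^{-1}&\text{if }\eps_i=\eps_j,\end{cases}
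\end{equation}
and let $c:=\prod_{i<j}c_{ij}$, $\zeta:=\prod_{i<j}\zeta_{ij}$ and $W_n:=\prod_{i=1}^n\frac{1-q^{-i}}{1-q^{-1}}$. Finally, let $\theta_a:=\prod_{i<n}\theta_{a,i}$, where
\begin{equation}\label{eq:theta}
\theta_{a,i}:=\begin{cases}0&\text{if }\eps_i=\eps_{i+1}\text{ and }g_i<f-1,\\ \frac12(1+q^{-1}z_{i+1}/z_i)&\text{if }\eps_i\ne\eps_{i+1}\text{ and }g_i=-f,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}[cf.\ Proposition \ref{prop:normal} and Theorem \ref{thm:formula}]\label{thm:A}
Every $K$-orbit in $X$ contains $x(a)$ for some admissible $a$. For every admissible $a$,
\[ \omega(x(a);\mu)=\frac{c}{W_n\,\zeta}\sum_{w\in S_n}w\bigl(\zeta\,\theta_a\,[a]\bigr). \]
\end{thm}

\subsection*{The Fourier transform}
Let $\cR:=\bC[\cT]^{S_n}$ be the ring of symmetric regular functions on $\cT$. Sorting the components of $\cT$ by the number of types equal to $-1$ gives
\begin{equation}\label{eq:R}
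\cR\cong\bigoplus_{r=0}^n\bC[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_r\times S_{n-r}} .
\end{equation}

\begin{thm}[cf.\ Theorem \ref{thm:fourier} and Corollary \ref{cor:free}]\label{thm:B}
Integration against $\zeta c^{-1}\omega$ is an isomorphism of $\cH$-modules $\cS(K\backslash X)\to\cR$. Up to an explicit constant, it is an isometry for the measure $|\zeta|^{-2}d\mu$ on the unitary characters. The module $\cS(K\backslash X)$ is free of rank $2^n$. For every character of $\cH$, the corresponding eigenfunctions on $K\backslash X$ form a space of dimension $2^n$.
\end{thm}

\subsection*{Method}
Casselman's method \cite{Ca}, in the form given in \cite{H2,H3}, reduces $\omega$ to an average over an Iwahori subgroup. In case (i), every orbit has a representative for which the integrand of this average is constant. In case (ii) this fails, because lattices need not be diagonal and $\eta$ need not be trivial on principal units. Our proof has three ingredients:
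\begin{itemize}
\item[(1)] The functional equations, which we derive from Weil's formula for Gauss integrals. They force the lowest term of $\omega$ to be admissible, and this produces the normal form $x(a)$ without any appeal to the classification of lattices \cite{Ja}. The inequalities in \eqref{eq:adm} are the hermitian analogue of those defining Beli's good bases of norm generators for dyadic quadratic lattices \cite{Be}.
\item[(2)] An exact evaluation of the Iwahori average at $x(a)$. It is a product of factors, each of which involves only two neighbouring indices. This is the main new step.
\item[(3)] A constant term argument in the style of Macdonald, which yields orthogonality and completeness.
\end{itemize}

\subsection*{Outline}
Section \ref{sec:sph} rewrites $\omega$ in terms of flags and reduces it to an Iwahori average. Section \ref{sec:normal} constructs the normal forms. The main theorems are proved in Section \ref{sec:harm}. Two evaluations of integrals are needed along the way (Propositions \ref{prop:ranktwo} and \ref{prop:iwahori}); both are carried out in Section \ref{sec:int}.

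\section{Spherical functions of hermitian lattices}\label{sec:sph}

\subsection{Preliminaries}

\subsubsection{Basic notation}
We keep the notation of the introduction. Let $\pi$ be a uniformizer of $E$, let $\varpi:=\N(\pi)$ and $v_E:=v\circ\N$. Write $\fp=\varpi\cO_F$, $U_F^k=1+\fp^k$ and $U_E^k=1+\pi^k\cO$ for $k\ge1$. The different of $E/F$ is $\pi^f\cO$, so
\begin{equation}\label{eq:trace}
\tr(\pi^k\cO)=\fp^{\lfloor (k+f)/2\rfloor}\quad(k\in\bZ),\qquad \N(U_E^k)\subseteq U_F^{\min(k,f)}\quad(k\ge1).
\end{equation}
The character $\eta$ is trivial on $U_F^k$ if and only if $k\ge f$. The norm is injective on the successive quotients of the unit filtration in levels below $f-1$, and $\N(U_E^f)=U_F^f$ \cite[Ch.~V, \S3]{Se}. Hence
\begin{equation}\label{eq:norm}
\N(U_E^k)=U_F^k\cap\N(E^\times)\qquad(1\le k\le f).
\end{equation}
We write $s_i\in S_n$ for the transposition $(i,i+1)$, and $y_i:=z_i/z_{i+1}$.

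\subsubsection{Formal sums}\label{sec:formal}
The functions $[a]$, $a\in\Xi^n$, form a basis of $\bC[\cT]$. A \emph{formal sum} is a possibly infinite linear combination of them. Equivalently, it is a choice, for each type vector $\eps$, of a possibly infinite linear combination of Laurent monomials in $z$. Formal sums form a module over $\bC[z^{\pm1}]$ with a compatible action of $S_n$.

Let $\cA$, resp.\ $\cA_i$, be the ring of formal sums which for each $\eps$ lie in
\[ \bC[[y_1,\dots,y_{n-1}]][z^{\pm1}],\qquad\text{resp.}\qquad \bC[y_i^{\pm1}][[y_j:j\ne i]][z^{\pm1}]. \]
The two products agree on $\cA\cap\cA_i$, and $s_i$ is a ring automorphism of $\cA_i$. We regard $c$ and $\zeta$ as units of $\cA$ by expanding in the $z_i/z_j$ with $i<j$.

A formal sum $\Phi$ is \emph{rational} if $B\Phi$ is a finite sum for some non-zero $B\in\bC[z^{\pm1}]$. Its \emph{value} is then the rational function $(B\Phi)/B$ on $\cT$. Taking values is $\bC[z^{\pm1}]$-linear and commutes with $S_n$. A rational element of $\cA$ is the expansion of its value.

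\subsubsection{Lattices and flags}
A \emph{lattice} is a free $\cO$-module $L$ of finite rank with a non-degenerate $E$-valued hermitian form $h$. We write $h(e)=h(e,e)$, and $\det L\in\Xi$ for the class of a Gram determinant. Let $L$ have rank $n$. A \emph{flag} is a chain of direct summands $0=L_0\subset L_1\subset\dots\subset L_n=L$ with $L_i$ of rank $i$. The flags carry a $\GL(L)$-invariant probability measure. Outside a closed null set, which we discard, all $L_i$ are non-degenerate. The \emph{symbol} of the flag is then the element $a\in\Xi^n$ with
\[ a_i=(-1)^{i-1}\det L_i/\det L_{i-1}. \]
It is a locally constant function of the flag. A \emph{chamber} is a complete flag in $L/\pi L$.

\subsection{Main definition}

\begin{Def}
Let $p_L(a)$ be the measure of the set of flags in $L$ with symbol $a$. Put
\[ \omega_L:=\sum_a p_L(a)\,[a],\qquad \Psi_L:=\zeta c^{-1}\omega_L . \]
For a chamber $C$, let $P_{L,C}$ be the average of $[a]$ over the flags which reduce to $C$.
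\end{Def}

Since $v(\det L_i)$ is bounded below, these formal sums lie in $\cA$. The series $\omega_L$ converges for $|y_i|\le q^{-1}$, and it equals $\omega(x;\mu)$ if $x$ is a Gram matrix of $L$.

For a function $\phi$ on isometry classes, let $(T_r\phi)(L)$ be the sum of $\phi(L')$ over all $\pi L\subseteq L'\subseteq L$ of index $q^r$. Then $\cH=\bC[T_1,\dots,T_n,T_n^{-1}]$. With $e_r$ the elementary symmetric polynomial, one has
\begin{equation}\label{eq:hecke}
T_r\Psi=q^{r(n-r)/2}e_r(z)\,\Psi .
\end{equation}
This is standard, see \cite[Proposition 1.1]{H2}, and the argument works in any characteristic. Indeed, for lattices in a fixed hermitian space, the flag measure multiplied by $\prod|a_i|^{-2\rho_i}$ is independent of the lattice. For a fixed flag of the space, $L\mapsto[a]\prod|a_i|^{2\rho_i}$ is a spherical vector in the unramified principal series with parameter $z$.

\subsection{Functional equations}

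\begin{prop}\label{prop:ranktwo}
Let $M$ be a lattice of rank two, let $C$ be a line in $M/\pi M$, and let $M_C\subset M$ be its preimage. Then $\Psi_M\in\cR$, and
\begin{equation}\label{eq:ranktwo}
(z_2-z_1)\,\zeta P_{M,C}=(1+q^{-1})\bigl(q^{1/2}\Psi_{M_C}-z_1\Psi_M\bigr).
\end{equation}
\end{prop}

\begin{proof} See Section \ref{sec:ranktwo}. \end{proof}

\subsubsection{Varying one step of a flag}\label{sec:onestep}
Fix $i$ and all $L_j$ with $j\ne i$. Identify $M:=L_{i+1}/L_{i-1}$ with the orthogonal projection of $L_{i+1}$ away from $L_{i-1}$, and multiply its form by $(-1)^{i-1}$. The possible $L_i$ are the flags of $M$, with their invariant measure, and the symbol of such a flag is $(a_i,a_{i+1})$. The function $[a]$ is the product of two factors. One is the rank two function $[a_i,a_{i+1}]$ of $(\mu_i,\mu_{i+1})$. The other depends neither on $L_i$ nor on $\mu_i,\mu_{i+1}$.

If the numbers $v(\det L_j)$, $j\ne i$, are prescribed, then the partial flag varies in a compact set on which the isometry class of $M$ is locally constant. So only finitely many $M$ occur. Therefore integration over the partial flags turns the finite sums of Proposition \ref{prop:ranktwo} into elements of $\cA\cap\cA_i$. Note also that $\zeta/\zeta_{i,i+1}$ and $c_{i,i+1}/c$ are $s_i$-invariant elements of $\cA\cap\cA_i$.

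\begin{prop}\label{prop:sym}
For every lattice $L$ of rank $n$ we have $\Psi_L\in\cR$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ranktwo} and Section \ref{sec:onestep}, the series $\zeta_{i,i+1}c_{i,i+1}^{-1}\omega_L$ is an $s_i$-invariant element of $\cA_i$. Hence so is $\Psi_L$. Thus the formal sum $\Psi_L$ is $S_n$-invariant. The exponents of $z_1$ in it are bounded below, so by symmetry those of every $z_j$ are. For each $\eps$ it is homogeneous. Hence it is a finite sum.
\end{proof}

The next statement is a form of Casselman's expansion (compare \cite[\S2]{H3}). We prove it with Demazure--Lusztig operators, as is done for Whittaker functions in \cite{BBL}.

\begin{prop}\label{prop:cass}
If $P_{L,C_0}$ is rational for a chamber $C_0$, then, as rational functions,
\[ \Psi_L=W_n^{-1}\sum_{w\in S_n}w(\zeta P_{L,C_0}). \]
\end{prop}

\begin{proof}
Put $Q_C:=\zeta P_{L,C}$. Let $C'$ run through the $q+1$ chambers which agree with $C$ outside the $i$-th step. We claim that, as formal sums,
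\begin{equation}\label{eq:panel}
(z_{i+1}-z_i)(1-y_i)\sum_{C'}Q_{C'}=(z_{i+1}-z_i)(q-y_i)(Q_C+s_iQ_C).
\end{equation}
In rank two, both sides equal $(z_2-z_1)(q-y_1)(1+q^{-1})\Psi_L$. For the left side this follows from $\sum Q_{C'}=(q+1)c\Psi_L$, and for the right side from \eqref{eq:ranktwo}. The general case follows by Section \ref{sec:onestep}.

Let $Q_w$ be the sum of the $Q_C$ over the chambers in relative position $w$ to $C_0$. Suppose that $ws_i$ is longer than $w$, and sum \eqref{eq:panel} over these chambers. On the left, each chamber in position $w$ or $ws_i$ occurs exactly once. By induction all $Q_w$ are rational, and their values satisfy
\[ c^{-1}Q_{ws_i}=D_i(c^{-1}Q_w),\qquad D_i:=q(1+s_i)\,c_{i,i+1}-1\in\bC(z)\rtimes S_n . \]
The $D_i$ are the Demazure--Lusztig operators. They satisfy the braid relations and $(D_i-q)(D_i+1)=0$, see \cite[Ch.~4]{Ma2}. So $D:=\sum_wD_w$ satisfies $(D_i-q)D=0$. Since $D_i-q=q\,c_{i+1,i}(s_i-1)$, we get $s_iD=D$ for all $i$. Hence $D=(\sum_ww)\,b$ for some $b\in\bC(z)$. The coefficient of the longest element gives $b=q^{n(n-1)/2}c$. Finally, $\omega_L$ is the mean of the $P_{L,C}$, and there are $q^{n(n-1)/2}W_n$ chambers.
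\end{proof}

\section{Hermitian lattices: normal forms}\label{sec:normal}

\subsection{Blocks}

\subsubsection{Scale and norm}
For a lattice $L$ put
\[ \fs(L):=\min_{e,e'\in L} v_E(h(e,e')),\qquad \fn(L):=\min_{e\in L}v(h(e)). \]
A \emph{norm generator} is a vector $e$ with $v(h(e))=\fn(L)$. It is necessarily primitive. From $h(e+e')=h(e)+h(e')+\tr h(e,e')$ and \eqref{eq:trace} we get
\begin{equation}\label{eq:sn}
\fs(L)\le2\fn(L)\le\fs(L)+f .
\end{equation}

\subsubsection{Lines and planes}
A \emph{plane} is a lattice $B$ of rank two with $\fs(B)<2\fn(B)$. In any Gram matrix of a plane, the off-diagonal entries have $v_E$-valuation $\fs(B)$. Hence $v(\det B)=\fs(B)$. A \emph{block} is a plane or a lattice of rank one.

The hermitian dual of a block $B$ is $\pi^{-\fs(B)}B$. Consequently a block $B\subseteq L$ with $\fs(B)=\fs(L)$ is an orthogonal summand of $L$. For a block we put
\[ \alpha(B):=\fn(B),\qquad\beta(B):=\fs(B)-\fn(B). \]
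In rank one, $\alpha=\beta=v(\det B)$. In a plane, $\alpha>\beta$, and the flag defined by a norm generator has a symbol of valuation $(\alpha,\beta)$.

\begin{lm}\label{lm:plane}
Let $a_1,a_2\in F^\times$ with $g:=v(a_2/a_1)<0$. There is a plane with a norm generator whose flag has symbol $(a_1,a_2)$ if and only if $(a_1,a_2)$ is admissible. It is unique up to isometry, and it has the Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}a_1&a_1\bar\xi\\ a_1\xi&a_1\N(\xi)-a_2\end{pmatrix},\qquad \N(\xi)-a_2/a_1\in\cO_F,\quad v_E(\xi)=g .
\end{equation}
\end{lm}

\begin{proof}
A lattice with a flag of symbol $(a_1,a_2)$ has a basis $e_1,e_2$ with $L_1=\cO e_1$ and with the displayed matrix, for some $\xi\in E$. The vector $e_1$ is a norm generator if and only if $\N(\xi)-a_2/a_1\in\cO_F$ and $\tr(\xi\cO)\subseteq\cO_F$. The first condition means $\N(\xi)\in(a_2/a_1)U_F^{-g}$, and it forces $v_E(\xi)=g$. The second then means $g\ge-f$. If both hold, the lattice is a plane. For $-f\le g<0$, the coset $(a_2/a_1)U_F^{-g}$ contains a norm if and only if $g>-f$ or $\eta(a_1a_2)=1$. This proves the criterion.

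If $\xi'$ is a second solution, then \eqref{eq:norm} gives $\xi'\in u\xi U_E^{-g}=u\xi+\cO$ for some $u$ of norm one. We pass from $\xi$ to $\xi'$ by replacing $e_1$ with $u^{-1}e_1$ and adding a multiple of $e_1$ to $e_2$.
\end{proof}

\subsubsection{Good splittings}
An orthogonal splitting $L=B_1\perp\dots\perp B_r$ into blocks is \emph{good} if both sequences $\alpha(B_j)$ and $\beta(B_j)$ are non-decreasing. A flag is \emph{adapted} to a splitting into blocks if it refines the chain of partial sums by means of a norm generator in each plane.

Let $a$ be the symbol of a flag adapted to a good splitting. The negative gaps of $a$ are exactly those inside the planes. The monotonicity of $\alpha$ and $\beta$ gives $v(a_i)\le v(a_{i+2})$. Together with Lemma \ref{lm:plane}, this shows that $a$ is admissible.

Conversely, let $a$ be admissible. No two negative gaps are adjacent, so they divide $a$ into pairs and single entries. By Lemma \ref{lm:plane}, these determine blocks up to isometry. The inequalities $v(a_i)\le v(a_{i+2})$, and $g_i\ge0$ between blocks, show that their orthogonal sum is a good splitting. Thus there is, up to isometry, a unique lattice $L(a)$ with a good splitting and an adapted flag of symbol $a$. The matrix $x(a)$ of the introduction is a Gram matrix of $L(a)$.

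\subsection{Lowest terms}
Order $\bZ^n$ lexicographically. Multiplication by $y_i$ then increases exponents. For $0\ne\Phi\in\cR$ write
\begin{equation}\label{eq:expand}
\Phi/\zeta=\sum_a\phi(a)[a]\quad\text{in }\cA .
\end{equation}
Let $\lambda(\Phi)$ be the least $v(a)$ with $\phi(a)\ne0$. The part of \eqref{eq:expand} with $v(a)=\lambda(\Phi)$ has the form $b_\Phi(\eps)z^{\lambda(\Phi)}$.

\begin{lm}\label{lm:lowest}
Let $0\ne\Phi\in\cR$ and $m=\lambda(\Phi)$.
\begin{itemize}
\item[(i)] If $b_\Phi(\eps)\ne0$, then $m_{i+1}-m_i\ge f\eps_i\eps_{i+1}$ for all $i$.
\item[(ii)] Every $a$ with $v(a)=m$ and $\phi(a)\ne0$ is admissible.
\end{itemize}
\end{lm}

\begin{proof}
Call $(k,\eps)$ a \emph{term} of $\Phi$ if $z^k$ occurs in $\Phi$ on the component $\eps$. Define its \emph{weight} to be the vector with entries
\[ k_j+f\eps_j(\eps_1+\dots+\eps_{j-1}). \]
By \eqref{eq:zeta}, the weight is the exponent of the lowest monomial of $z^k/\zeta$, and this monomial has coefficient one. So $m$ exists and is the least weight of a term. Moreover, $b_\Phi(\eps)$ is the coefficient of the term of type $\eps$ and weight $m$.

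Take a term of weight $m$. Every permutation of it is a term with the same coefficient. Applying $s_i$ changes only the entries $(m_i,m_{i+1})$ of the weight, which become
\begin{equation}\label{eq:swap}
(m_{i+1}-f\eps_i\eps_{i+1},\ m_i+f\eps_i\eps_{i+1}).
\end{equation}
Minimality of $m$ gives (i).

If $\eps_i\ne\eps_{i+1}$, exchanging the positions $i$ and $i+2$ gives a weight beginning with $m_1,\dots,m_{i-1},m_{i+2}$. So $m_{i+2}\ge m_i$. If $\eps_i=\eps_{i+1}$, the same inequality follows from (i).

Finally, suppose that $m_{i+1}-m_i=-f$. By (i), $b_\Phi$ vanishes where $\eps_i=\eps_{i+1}$. By \eqref{eq:swap}, it is $s_i$-invariant where $\eps_i\ne\eps_{i+1}$. So $b_\Phi$ is unchanged when the signs of both $\eps_i$ and $\eps_{i+1}$ are reversed. This operation multiplies $[a]$ by $\eta(a_ia_{i+1})$, which proves the last condition in \eqref{eq:adm}.
\end{proof}

\subsection{Existence of good splittings}
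Put $\lambda(L):=\lambda(\Psi_L)$. We have $\Psi_L/\zeta=\omega_L/c$, and $1/c$ is a power series in the $y_i$ with constant term one. So $\lambda(L)$ is the least valuation of the symbol of a flag in $L$. For $\Phi=\Psi_L$ and $v(a)=\lambda(L)$, the coefficient $\phi(a)$ is $p_L(a)$. We call a flag \emph{minimal} if its symbol has valuation $\lambda(L)$.

\begin{prop}\label{prop:normal}
The symbol $a$ of a minimal flag in $L$ is admissible, and $L\cong L(a)$.
\end{prop}

\begin{proof}
Admissibility follows from Proposition \ref{prop:sym} and Lemma \ref{lm:lowest}. Write $\fs=\fs(L)$ and $\fn=\fn(L)$. By minimality, $L_1$ is spanned by a norm generator. If $\fs=2\fn$, then $L_1$ is an orthogonal summand.

Suppose that $\fs<2\fn$. A sublattice $M$ of rank two then has $v(\det M)\ge\fs$, with equality if and only if it is a plane of scale $\fs$. We claim that some plane of scale $\fs$ contains a norm generator of $L$. Choose $e,e'$ with $v_E(h(e,e'))=\fs$. If $\fn=\lfloor(\fs+f)/2\rfloor$, then the plane which they span will do, by \eqref{eq:sn}. Otherwise $h$ is additive on $L$ modulo $\fp^{\fn+1}$. Let $e_0$ be a norm generator. Then one of $e_0$, $e$, $e_0+e$ is a norm generator $e_1$ with $h(e_1,L)=\pi^{\fs}\cO$. The claim follows. By minimality, $L_2$ is therefore a plane of scale $\fs$, and so an orthogonal summand.

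In both cases, the flag induced on the orthogonal complement is again minimal. By induction, our flag is adapted to a splitting into blocks with non-decreasing $\alpha$. The gaps between these blocks are non-negative, so the blocks are those which define $L(a)$.
\end{proof}

\section{Harmonic analysis}\label{sec:harm}

\subsection{The explicit formula}

\begin{thm}\label{thm:formula}
For every admissible $a$,
\[ \Psi_{L(a)}=W_n^{-1}\sum_{w\in S_n}w\bigl(\zeta\,\theta_a\,[a]\bigr). \]
\end{thm}

Together with Proposition \ref{prop:normal}, this is Theorem \ref{thm:A}. It rests on the following evaluation. Define $\theta^\circ_{a,i}$ as in \eqref{eq:theta}, but with the value $(1-q^{-1})/(1-y_i)$ in the second case.

\begin{prop}\label{prop:iwahori}
Let $a$ be the symbol of a flag adapted to a good splitting of $L$, and let $C_0$ be the reduction of this flag. Then $P_{L,C_0}=[a]\prod_{i<n}\theta^\circ_{a,i}$.
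\end{prop}

\begin{proof} See Section \ref{sec:iwahori}. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Propositions \ref{prop:cass} and \ref{prop:iwahori} give the formula with the $\theta^\circ_{a,i}$ in place of the $\theta_{a,i}$. We exchange these factors one at a time.

Let $g_i=-f$. Both $\theta_{a,i}$ and $\theta^\circ_{a,i}$ vanish unless $\eps_i\ne\eps_{i+1}$, so we restrict to those components. By \eqref{eq:adm}, we have $a_{i+1}=\varpi^{-f}a_i$ in $\Xi$, so $z_{i+1}^f[a]$ is $s_i$-invariant. Also $g_{i\pm1}\ge f$, so the factors with index $i\pm1$ equal one. Hence the product of $\zeta[a]$ with all factors of index different from $i$ is $1-q^{-1}y_i$ times an $s_i$-invariant function. It remains to observe that
\[ (1+s_i)\bigl((1-q^{-1}y_i)\theta^\circ_{a,i}\bigr)=1-q^{-2}=(1+s_i)\bigl((1-q^{-1}y_i)\theta_{a,i}\bigr).\qedhere \]
\end{proof}

\begin{ex}
Let $n=2$, $y=y_1$ and $g=g_1>-f$. For $\eps_1\ne\eps_2$ the theorem gives
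\[ \omega_{L(a)}=\frac{[a]}{1+q^{-1}}\cdot\frac{1-q^{-1}y+\eta(a_1a_2)\,y^{g+f}(1-q^{-1}y^{-1})}{1-y}. \]
For the identity matrix over $\mathbb Q_2(\sqrt{-1})$ we have $f=2$, $g=0$ and $\eta(a_1a_2)=-1$. The right side is $[a]\bigl(\frac23+\frac13\cdot2y\bigr)$. This agrees with the fact that $v(h(e))=0$ for two thirds of the primitive vectors $e$, and $v(h(e))=1$ for the others.
\end{ex}

\subsection{Orthogonality and completeness}
Let $\cT^1\subset\cT$ be the compact group of unitary characters, with Haar probability measure $d\mu$. The function $|\zeta|^{-2}$ is continuous and $S_n$-invariant on $\cT^1$, and it is positive almost everywhere. So
\[ \langle\Phi,\Phi'\rangle:=\frac1{n!}\int_{\cT^1}\Phi\,\overline{\Phi'}\,|\zeta|^{-2}\,d\mu \]
is an inner product on $\cR$. For admissible $a$, let $k(a)$ be the number of gaps equal to $-f$.

\begin{lm}\label{lm:pair}
Let $0\ne\Phi\in\cR$, with expansion \eqref{eq:expand}, and let $a$ be admissible. Then
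\[ \langle\Phi,\Psi_{L(a)}\rangle=\begin{cases}0&\text{if }v(a)<\lambda(\Phi),\\ W_n^{-1}\,2^{-k(a)}\,\phi(a)\prod_i|a_i|^{-2\rho_i}&\text{if }v(a)=\lambda(\Phi).\end{cases} \]
For fixed $\Phi$, the left side vanishes for all but finitely many admissible $a$.
\end{lm}

\begin{proof}
By Theorem \ref{thm:formula} and the symmetry of $\Phi|\zeta|^{-2}$,
\begin{equation}\label{eq:unfold}
\langle\Phi,\Psi_{L(a)}\rangle=W_n^{-1}\int_{\cT^1}\frac{\Phi}{\zeta}\;\overline{\theta_a}\;\overline{[a]}\,d\mu .
\end{equation}
The series \eqref{eq:expand} converges absolutely on $\cT^1$, since the only denominators of $1/\zeta$ are of the form $1-q^{-1}z_i/z_j$. The functions $[a]$ are orthogonal on $\cT^1$, and the square of the absolute value of $[a]$ is $\prod|a_i|^{-2\rho_i}$.

On each component of $\cT^1$, the function $\overline{\theta_a}$ is either zero or $\prod_{g_i=-f}\frac12(1+q^{-1}y_i)$. Multiplication by it does not lower exponents, which gives the first case. Let $v(a)=\lambda(\Phi)$. By Lemma \ref{lm:lowest}(i), $b_\Phi$ vanishes on the components where $\theta_a$ does. So multiplication by $\overline{\theta_a}$ multiplies the lowest part of \eqref{eq:expand} by $2^{-k(a)}$. This gives the second case.

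If \eqref{eq:unfold} is non-zero, then $v(a_1)\ge\lambda(\Phi)_1$. Also, by homogeneity of $\zeta$ and $\theta_a$ on each component, $\sum v(a_i)$ lies in a finite set depending only on $\Phi$. Admissibility gives $v(a_i)\ge v(a_1)-f$ for all $i$. Only finitely many $a$ satisfy these conditions.
\end{proof}

\begin{thm}\label{thm:basis}
The functions $\Psi_L$, where $L$ runs through the isometry classes of lattices of rank $n$, form an orthogonal basis of the vector space $\cR$.
\end{thm}

\begin{proof}
Each $\Psi_L$ is non-zero. Suppose that $\langle\Psi_L,\Psi_{L'}\rangle\ne0$, and assume without loss of generality that $\lambda(L')\le\lambda(L)$. Let $a$ be the symbol of a minimal flag in $L'$, so that $L'\cong L(a)$. Lemma \ref{lm:pair} shows that $v(a)=\lambda(L)$ and $p_L(a)>0$. Thus $L$ also has a minimal flag with symbol $a$, and $L\cong L'$ by Proposition \ref{prop:normal}.

Now let $\Phi\in\cR$. By Lemma \ref{lm:pair}, the sum in
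\[ \Phi':=\Phi-\sum_L\frac{\langle\Phi,\Psi_L\rangle}{\langle\Psi_L,\Psi_L\rangle}\Psi_L \]
is finite. So $\Phi'$ lies in $\cR$, and it is orthogonal to every $\Psi_L$. If $\Phi'\ne0$, then Lemma \ref{lm:lowest}(ii) gives an admissible $a$ which occurs in the lowest part of $\Phi'/\zeta$. Then $\langle\Phi',\Psi_{L(a)}\rangle\ne0$ by Lemma \ref{lm:pair}, a contradiction.
\end{proof}

\subsection{The Fourier transform}
We give $X$ the $G$-invariant measure
\[ dx=|\det x|^{-n}\prod_i dx_{ii}\prod_{i<j}dx_{ij}, \]
where $\cO_F$ and $\cO$ have volume one. Let $\vol(L)$ be the volume of the $K$-orbit corresponding to $L$, and write $\Psi_x=\Psi_L$ for $x$ in this orbit. Put
\[ \kappa_n:=W_n^{-1}\Bigl(\frac{1-q^{-1}}2\Bigr)^n . \]

\begin{lm}\label{lm:vol}
For every $L$ we have $\vol(L)\,\langle\Psi_L,\Psi_L\rangle=\kappa_n$.
\end{lm}

\begin{proof}
Let $L'\subset L$ have index $q$. Let $\nu>0$ be the number of sublattices of index $q$ in $L$ which are isometric to $L'$. Let $\nu'>0$ be the number of overlattices of index $q$ of $L'$ which are isometric to $L$. The adjoint of $T_1$ for the measure $dx$ is $T_{n-1}T_n^{-1}$, the sum over the overlattices of index $q$. Hence $\nu\vol(L)=\nu'\vol(L')$. By \eqref{eq:hecke}, the eigenvalues of these two operators are complex conjugate on $\cT^1$. So Theorem \ref{thm:basis} gives
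\[ \nu\,\langle\Psi_{L'},\Psi_{L'}\rangle=\langle q^{(n-1)/2}e_1(z)\Psi_L,\Psi_{L'}\rangle=\nu'\,\langle\Psi_L,\Psi_L\rangle . \]
Therefore $\vol(L)\langle\Psi_L,\Psi_L\rangle$ is the same for all lattices in a given hermitian space.

We may thus assume that $L=L(a)$ with all gaps non-negative. Every $i\times i$ minor of every Gram matrix of $L$ then lies in $a_1\cdots a_i\cO$. In particular $v(a)=\lambda(L)$, and Lemma \ref{lm:pair} gives
\[ \langle\Psi_L,\Psi_L\rangle=W_n^{-1}p_L(a)\prod|a_i|^{-2\rho_i}. \]
The set of Gram matrices $x$ of $L$ with $a(x)=a$ has volume $p_L(a)\vol(L)$. Write $x=utu^*$, with $u$ lower unitriangular and $t$ diagonal. The minor of $x$ with rows $1,\dots,i-1,j$ and columns $1,\dots,i$ is $u_{ji}t_1\cdots t_i$. So the set is given by the conditions that $u$ be integral and that $t_i\in(-1)^{i-1}a_i\N(\cO^\times)$. In these coordinates $dx=\prod|t_i|^{2\rho_i-1}\,dt\,du$. Hence the volume is $\bigl(\frac{1-q^{-1}}2\bigr)^n\prod|a_i|^{2\rho_i}$, and the lemma follows.
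\end{proof}

\begin{thm}\label{thm:fourier}
The map
\[ \cF\colon\cS(K\backslash X)\to\cR,\qquad \cF\phi:=\int_X\phi(x)\Psi_x\,dx, \]
is bijective and satisfies $\cF(T_r\phi)=q^{r(n-r)/2}e_r(z^{-1})\,\cF\phi$. Moreover,
\[ \int_X\phi\,\overline{\phi'}\,dx=\kappa_n^{-1}\langle\cF\phi,\cF\phi'\rangle,\qquad \phi(x)=\kappa_n^{-1}\langle\cF\phi,\Psi_x\rangle . \]
\end{thm}

\begin{proof}
The characteristic function of the orbit of $L$ is sent to $\vol(L)\Psi_L$. So bijectivity and the last two formulas follow from Theorem \ref{thm:basis} and Lemma \ref{lm:vol}. The formula for $T_r$ follows from \eqref{eq:hecke}, because the adjoint of $T_r$ is $T_{n-r}T_n^{-1}$.
\end{proof}

\begin{cor}\label{cor:free}
The $\cH$-module $\cS(K\backslash X)$ is free of rank $2^n$. Let $z^0\in(\bC^\times)^n$, and let $\mathfrak m$ be the ideal of symmetric Laurent polynomials vanishing at $z^0$. The functions on $K\backslash X$ on which each $T_r$ acts by $q^{r(n-r)/2}e_r(z^0)$ are exactly the functions
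\[ x\mapsto\ell(\Psi_x),\qquad \ell\in\Hom_{\bC}(\cR/\mathfrak m\cR,\bC). \]
They form a space of dimension $2^n$. If the $z_i^0$ are distinct, then the functions $x\mapsto\Psi_x(z^0,\eps)$, for $\eps\in\{\pm1\}^n$, are a basis.
\end{cor}

\begin{proof}
The $r$-th summand of \eqref{eq:R} is free of rank $\binom nr$ over the symmetric Laurent polynomials. This gives the first assertion. By Theorem \ref{thm:basis}, every function on $K\backslash X$ has the form $x\mapsto\ell(\Psi_x)$ for a unique linear form $\ell$ on $\cR$. By \eqref{eq:hecke}, it has the prescribed eigenvalues if and only if $\ell$ vanishes on $\mathfrak m\cR$. If the $z_i^0$ are distinct, then the $2^n$ points $(z^0,\eps)$ lie in distinct $S_n$-orbits, so the evaluations at these points are linearly independent.
\end{proof}

\section{Computation of the integrals}\label{sec:int}

\subsection{Lattices of rank two}\label{sec:ranktwo}

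\begin{proof}[Proof of Proposition \ref{prop:ranktwo}]
Let $x$ be a Gram matrix of $M$. Put $\Delta:=-\det x$, $y:=z_1/z_2$ and $\chi:=\eta\mu_1\mu_2^{-1}$. Then $\chi(\varpi)=y$, and $\chi$ is unramified if and only if $\eps_1\ne\eps_2$. The flag spanned by a primitive vector $e$ has
\[ [a]=k_M\,\chi(h(e))\,|h(e)|^{-1},\qquad k_M:=\mu_2(\Delta)|\Delta|^{1/2}. \]
Give $M$ volume one and put $Z_M:=\int_M\chi(h(e))|h(e)|^{-1}de$. The same integral over $\pi M$ is $q^{-1}yZ_M$, and over $M_C$ it is $q^{-1}Z_{M_C}$. Averaging over $M\smallsetminus\pi M$ and over $M_C\smallsetminus\pi M$ gives
\begin{equation}\label{eq:Z}
(1-q^{-2})\,\omega_M=k_M(1-q^{-1}y)Z_M,\qquad(1-q^{-1})P_{M,C}=k_M(Z_{M_C}-yZ_M).
\end{equation}
Since $k_{M_C}=q^{-1/2}z_2k_M$, we obtain
\[ z_2(1-q^{-1}y)P_{M,C}=(1+q^{-1})\bigl(q^{1/2}\omega_{M_C}-z_1\omega_M\bigr). \]
Multiplication by $\zeta/c$ gives \eqref{eq:ranktwo}.

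It remains to show that $\Psi_M\in\cR$. Let $\psi$ be an additive character of $F$ with conductor $\cO_F$, and put $G_M(t):=\int_M\psi(th(e))\,de$. As a quadratic space over $F$, the space $V=M\otimes E$ is similar to the norm form of a quaternion algebra, which is split if and only if $\eta(\Delta)=1$. Weil's formula (\cite{We}, see also \cite[\S1]{JL}; it holds in every characteristic) states that for a Schwartz function $\varphi$ on $V$ and $t\in F^\times$,
\[ \int_V\varphi(e)\psi(th(e))\,de=\eta(\Delta)\,|t|^{-2}\int_V\hat\varphi(e)\psi(-h(e)/t)\,de . \]
Here the Fourier transform and the self-dual measure are taken with respect to $\psi(\tr h(e,e'))$.

Put $d:=\varpi^f\det x$. The lattice $M^*$ dual to $M$ for this pairing has Gram matrix $\varpi^{-f}x^{-1}=d^{-1}\operatorname{adj}(x)$, and the self-dual volume of $M$ is $|d|$. The adjugate of $x$ is $K$-equivalent to $\bar x$, so $G_{M^*}(t)=G_M(t/d)$. Taking for $\varphi$ the characteristic function of $M$, we get
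\begin{equation}\label{eq:G}
G_M(t)=\eta(\Delta)\,|d|^{-1}|t|^{-2}\,G_M\bigl(-1/(dt)\bigr).
\end{equation}
In particular, $G_M$ equals one near $0$ and is a constant multiple of $|t|^{-2}$ near infinity. So
\[ Y(\chi):=\int_FG_M(t)\chi(t)^{-1}dt \]
converges for $q^{-1}<|y|<q$. If $\chi$ is ramified, it is a Laurent polynomial in $y$. If $\chi$ is unramified, it becomes one after multiplication by $(1-q^{-1}y)(1-q^{-1}y^{-1})$. Substituting \eqref{eq:G} gives $Y(\chi)=\eta(\Delta)\chi(-d)Y(\chi^{-1})$. Since $\eta(\Delta)\chi(-d)=y^f\mu_1(\Delta)/\mu_2(\Delta)$, this says that
\begin{equation}\label{eq:Y}
z_2^f\,k_M\,Y(\chi)\quad\text{is $s_1$-invariant.}
\end{equation}

We now compare $Y$ with $Z_M$. As $G_M$ is integrable, the image of the measure on $M$ under $h$ has bounded density. So $Z_M$ converges absolutely for $|y|<1$. For $q^{-1}<|y|<1$, Fubini's theorem gives
\[ \int_{\fp^{-l}}G_M(t)\chi(t)^{-1}dt=\int_M\chi(h(e))|h(e)|^{-1}\Bigl(\int_{h(e)\fp^{-l}}\psi(t)\chi(t)^{-1}dt\Bigr)de . \]
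The inner integral is bounded independently of $e$ and $l$. For large $l$ it equals
\[ \gamma(\chi)=\begin{cases}(1-y)/(1-q^{-1}y^{-1})&\text{if $\chi$ is unramified,}\\ \tau\,y^f&\text{if $\chi$ is ramified,}\end{cases} \]
where $\tau\ne0$ is a Gauss sum of $\eta$. By dominated convergence, $Y(\chi)=\gamma(\chi)Z_M$. Inserting this into \eqref{eq:Z}, we find
\[ (1-q^{-2})\,\Psi_M=z_2^fk_MY(\chi)\cdot\begin{cases}(1-q^{-1}y)(1-q^{-1}y^{-1})&\text{if }\eps_1\ne\eps_2,\\ \tau^{-1}(z_1z_2)^{-f}&\text{if }\eps_1=\eps_2.\end{cases} \]
This is a regular function on $\cT$, and it is symmetric by \eqref{eq:Y}.
\end{proof}

\begin{lm}\label{lm:vanish}
Let $M$ have rank two, and suppose that $v(\det M)-2\fn(M)<f-1$. Then, for every line $C$, the series $P_{M,C}$ vanishes on the components with $\eps_1=\eps_2$.
\end{lm}

\begin{proof}
On such a component, $\Psi_M$ is a symmetric Laurent polynomial in $z_1,z_2$, homogeneous of degree $v(\det M)-f$. All exponents of $z_1$ in it are at least $\fn(M)$, hence so are those of $z_2$. Thus it vanishes as soon as $v(\det M)-2\fn(M)<f$. This inequality holds for $M$. It also holds for $M_C$, because $v(\det M_C)=v(\det M)+1$ and $\fn(M_C)\ge\fn(M)$. Now apply \eqref{eq:ranktwo}.
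\end{proof}

\begin{lm}\label{lm:disc}
Let $B$ be a plane with a basis $e_1,e_2$, where $e_1$ is a norm generator, and put $g=\beta(B)-\alpha(B)$. For $t\in\pi\cO$ put $u(t):=h(e_1+te_2)/h(e_1)$.
\begin{itemize}
\item[(i)] If $g>-f$, then $u(t)$ is a unit for all $t$.
\item[(ii)] If $g=-f$, then $u$ maps the Haar probability measure of $\pi\cO$ to that of $\cO_F$.
\end{itemize}
\end{lm}

\begin{proof}
By \eqref{eq:gram}, $u(\pi t')=1+\tr(\pi\xi t')+\varpi A\,\N(t')$, with $v_E(\xi)=g$ and $A\in\cO_F$. By \eqref{eq:trace}, the ideal $\tr(\pi\xi\cO)$ lies in $\fp$ if $g>-f$, and equals $\cO_F$ if $g=-f$. This proves (i). In case (ii), $t'\mapsto u(\pi t')$ is a polynomial map $\cO_F^2\to\cO_F$ whose reduction is affine and non-constant. It is therefore an isometry in one of the two variables, for each value of the other. This proves (ii).
\end{proof}

\subsection{Moving a good splitting}

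\begin{lm}\label{lm:move}
Let $L=B_1\perp\dots\perp B_r$ be a good splitting, with invariants $\alpha_j,\beta_j$, and let $C_0$ be the reduction of an adapted flag. Let $M_1\subset\dots\subset M_r=L$ be direct summands with $M_j\equiv B_1+\dots+B_j$ modulo $\pi L$.
\begin{itemize}
\item[(i)] There is a good splitting $L=B_1'\perp\dots\perp B_r'$ with the same invariants $\alpha_j,\beta_j$, with $M_j=B_1'+\dots+B_j'$, and with an adapted flag which reduces to $C_0$.
\item[(ii)] If $\alpha_{l+1}-\beta_l\ge f-1$, then $\det M_l=\det(B_1\perp\dots\perp B_l)$ in $\Xi$.
\end{itemize}
\end{lm}

\begin{proof}
Put $\fs_j:=\alpha_j+\beta_j=\fs(B_j)$. Let $j<k$ and $u\in\pi\Hom(B_j,B_k)$. Since the dual of $B_j$ is $\pi^{-\fs_j}B_j$, the adjoint $u^*$ maps $B_k$ into $\pi^{1+\fs_k-\fs_j}B_j\subseteq\pi B_j$. The \emph{move} defined by $u$ replaces $B_j$ and $B_k$ by
\[ (1+u)B_j\qquad\text{and}\qquad(1-u^*)B_k . \]
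These two lattices are orthogonal, and their sum is $B_j\perp B_k$.

Transported back to $B_j$, the new form is $h(e,e')+h(ue,ue')$. The added form has scale at least $\fs_k+2>\fs_j$ and norm at least $\alpha_k+1>\alpha_j$. On $B_k$ the added form is $h(u^*e,u^*e')$. Its scale is at least $2+2\fs_k-\fs_j>\fs_k$, and its norm is at least
\[ 1+\fs_k-\fs_j+\alpha_j=1+\alpha_k+\beta_k-\beta_j>\alpha_k . \]
So a move preserves the scales and norms of the blocks, and it takes norm generators to norm generators. It is the identity modulo $\pi$.

The module $M_1$ is the graph of a map $(u_2,\dots,u_r)\colon B_1\to\pi(B_2+\dots+B_r)$. After the move defined by $u_2$, it is the graph of a map from the new first block to $\pi(B_3+\dots+B_r)$. After $r-1$ such moves, the first block is $M_1$. We then continue in the orthogonal complement of $M_1$. This proves (i).

For (ii), it suffices to consider one move. It changes the sum of the first $l$ blocks only if $j\le l<k$. In that case
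\[ \alpha_k-\beta_j\ge\alpha_{l+1}-\beta_l\ge f-1, \]
and we must show that $\det B_j\in\Xi$ is unchanged. If $B_j$ has rank one, its determinant is multiplied by an element of $U_F^{\alpha_k+1-\beta_j}\subseteq U_F^f$, as required.

Let $B_j$ be a plane. Let $A_1,A_2$ be the diagonal entries of a Gram matrix and $b$ an off-diagonal entry. We mark the entries after the move by a prime. We have
\[ -\det B_j=\N(b)\Bigl(1-\frac{A_1A_2}{\N(b)}\Bigr),\qquad v\Bigl(\frac{A_1A_2}{\N(b)}\Bigr)\ge\alpha_j-\beta_j>0 . \]
So it is enough to show that
\[ \frac{A_1'A_2'}{\N(b')}-\frac{A_1A_2}{\N(b)}=\frac{A_1'A_2'-A_1A_2}{\N(b')}+\frac{A_1A_2}{\N(b)}\bigl(\N(b/b')-1\bigr) \]
lies in $\fp^f$. The first summand has valuation at least $\alpha_j+\alpha_k+1-\fs_j=\alpha_k+1-\beta_j\ge f$. For the second, note that $b/b'\in U_E^{\fs_k-\fs_j+2}$. By \eqref{eq:trace}, its valuation is at least
\[ \alpha_j-\beta_j+\min(\fs_k-\fs_j+2,\,f)=\min\bigl((\alpha_k-\beta_j)+(\beta_k-\beta_j)+2,\ \alpha_j-\beta_j+f\bigr)\ge f.\qedhere \]
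\end{proof}

\subsection{The Iwahori average}\label{sec:iwahori}

\begin{proof}[Proof of Proposition \ref{prop:iwahori}]
Let $L^0_\bullet$ be the given adapted flag. For a flag $L_\bullet$ reducing to $C_0$, put $u_i:=\det L_i/\det L_i^0\in\Xi$. Put $\chi_i:=\eta\mu_i\mu_{i+1}^{-1}$; this character is ramified exactly when $\eps_i=\eps_{i+1}$. By \eqref{eq:bracket}, $P_{L,C_0}/[a]$ is the average of
\begin{equation}\label{eq:integrand}
\prod_{i<n}\chi_i(u_i)\,|u_i|^{-1}.
\end{equation}
Call $i$ a \emph{cut} if $g_i\ge0$, and \emph{inner} otherwise. The $L_i$ at the cuts form a chain $M_\bullet$ as in Lemma \ref{lm:move}. Let $B_j'$ be the blocks provided by that lemma. Given $M_\bullet$, the inner steps are independent of each other. Each is determined by a line $\cO(e_1+te_2)$ in one of the planes $B_j'$, where $e_1$ is a norm generator and $t$ is uniformly distributed in $\pi\cO$. We fix the type vector $\eps$ and distinguish two cases.

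\textbf{Case 1: there is an $i$ with $\eps_i=\eps_{i+1}$ and $g_i<f-1$.}
We must show that the average is zero. Fix all $L_j$ with $j\ne i$, and let $M$ be the lattice of Section \ref{sec:onestep}. We claim that $v(\det M)-2\fn(M)=g_i$.

If $i$ is inner, then $M$ is one of the planes $B_j'$, up to the sign of the form, and the claim is clear. Suppose that $i$ is the cut between $B_j'$ and $B_{j+1}'$. Admissibility gives $g_{i\pm1}\ge-g_i>-f$. By Lemma \ref{lm:disc}(i), the flag therefore begins with a norm generator in both of these blocks. So $M$ is the orthogonal sum of two lattices of rank one, whose determinants have valuations $\beta_j\le\alpha_{j+1}$. This proves the claim. By Lemma \ref{lm:vanish}, the average over $L_i$ is already zero.

\textbf{Case 2: there is no such $i$.}
Let $i$ be a cut. By Lemma \ref{lm:move}(i), we have $v(u_i)=0$. If $\chi_i$ is ramified, then $g_i\ge f-1$, and $u_i=1$ by Lemma \ref{lm:move}(ii). So the factor of \eqref{eq:integrand} at every cut is identically one.

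Let $i$ be inner. Then $g_i<0\le f-1$, so $\chi_i$ is unramified and the factor is $(qy_i)^{v(u_i)}$. Given $M_\bullet$, we have $v(u_i)=v(u(t))$, with $u(t)$ as in Lemma \ref{lm:disc}. If $g_i>-f$, the factor is one. If $g_i=-f$, its average is
\[ \int_{\cO_F}(qy_i)^{v(u)}\,du=\frac{1-q^{-1}}{1-y_i}. \]
These averages do not depend on $M_\bullet$. By independence of the inner steps, the average of \eqref{eq:integrand} is $\prod_i\theta^\circ_{a,i}$.
\end{proof}

\begin{thebibliography}{BBL}

\bibitem[Be]{Be} C.~N. Beli, \emph{Integral spinor norm groups over dyadic local fields}, J. Number Theory 102 (2003), 125--182.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for the space of nondegenerate Hermitian matrices}, arXiv:2008.05036.

\bibitem[BBL]{BBL} B. Brubaker, D. Bump, A. Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory 146 (2015), 41--68.

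\bibitem[Ca]{Ca} W. Casselman, \emph{The unramified principal series of $p$-adic groups I. The spherical function}, Compositio Math. 40 (1980), 387--406.

\bibitem[CZ]{CZ} M. Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}, arXiv preprint.

\bibitem[FLO]{FLO} B. Feigon, E. Lapid, O. Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES 115 (2012), 185--323.

\bibitem[H1]{H1} Y. Hironaka, \emph{Spherical functions of hermitian and symmetric forms} I, Japan. J. Math. 14 (1988), 203--223; II, ibid. 15 (1989), 15--51; III, T\^ohoku Math. J. 40 (1988), 651--671.

\bibitem[H2]{H2} Y. Hironaka, \emph{Spherical functions and local densities on hermitian forms}, J. Math. Soc. Japan 51 (1999), 553--581.

\bibitem[H3]{H3} Y. Hironaka, \emph{Spherical functions on $p$-adic homogeneous spaces}, arXiv:0904.0102.

\bibitem[Ja]{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962), 441--465.

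\bibitem[JL]{JL} H. Jacquet, R.~P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[LO]{LO} E. Lapid, O. Offen, \emph{Compact unitary periods}, Compositio Math. 143 (2007), 323--338.

\bibitem[Ma1]{Ma1} I.~G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Inst. 2, Madras, 1971.

\bibitem[Ma2]{Ma2} I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. 157, Cambridge Univ. Press, 2003.

\bibitem[Oz]{Oz} D. Ozeri, \emph{Spherical functions on 2-adic ramified Hermitian spaces}, arXiv:1210.1083.

\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013), 1291--1381.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

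\end{thebibliography}

\end{document}
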